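\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{The Speed and Threshold of the Biased Matching and Hamilton Cycle Packing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $k=o(n)$, the Maker-Breaker games on $K_n$ in which Maker must build $k$ edge-disjoint perfect matchings, $\ceil{k/2}$ edge-disjoint Hamilton cycles, a $k$-connected graph, or a graph of minimum degree $k$ all have threshold bias $(1+o(1))\frac{n}{k+\ln n}$. When $k$ has order $\ln n$, this is a constant factor larger than the random graph intuition predicts. For $k\to\infty$, this is also the only range in which Maker cannot build the matchings in $(1+o(1))\frac{kn}{2}$ turns all the way up to the threshold.
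\end{abstract}

\section{Introduction}\label{s:intro}

In a Maker-Breaker game on $K_n$ with bias $b$, two players take turns claiming free edges of $K_n$. Breaker starts and claims $b$ edges per turn, while Maker claims one. Maker wins if her graph acquires a specified increasing property. Extra edges never harm their owner, so there is a \emph{threshold bias} below which Maker wins and above which Breaker does.

Chv\'atal and Erd\H{o}s~\cite{CE78} showed that Breaker can isolate a vertex once $b>(1+\eps)\frac{n}{\ln n}$. For $b<(1-\eps)\frac{n}{\ln n}$, Gebauer and Szab\'o~\cite{GS09} proved that Maker can build a spanning tree, and Krivelevich~\cite{Kri11} proved that she can build a Hamilton cycle, and so a perfect matching if $n$ is even. These theorems are central examples of the \emph{random graph intuition}. It predicts that the threshold bias of such a game is asymptotic to $1/p$, where $p$ is the threshold for the same property in $G(n,p)$.

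We ask what Maker gains as the bias drops below $\frac{n}{\ln n}$. How many edge-disjoint perfect matchings or Hamilton cycles can she build, and how quickly? Frieze and Krivelevich~\cite{FK05} showed that she gets $(\frac14-o(1))n$ Hamilton cycles when $b=1$. For larger biases, even the simpler game in which she only needs minimum degree $k$ was not fully understood. Its threshold is $(1+o(1))\frac{n}{\ln n}$ when $k=o(\ln n)$, by the method of \cite{GS09} (see also \cite{FES24}). It is $(1+o(1))\frac nk$ when $k/\ln n\to\infty$ and $k=o(n)$, by potential arguments of Erd\H{o}s--Selfridge type \cite{ES73,Beck}. Both values agree with the random graph. For $k$ of order $\ln n$ these methods give the order of the threshold but, to our knowledge, its asymptotic value was open. We find the threshold in all ranges.

\begin{theorem}\label{t:threshold}
Let $1\le k=k(n)=o(n)$. The threshold bias is $(1+o(1))\frac{n}{k+\ln n}$ for each of the following goals: $k$ edge-disjoint perfect matchings (for even $n$), $\ceil{k/2}$ edge-disjoint Hamilton cycles, a $k$-connected spanning subgraph, and minimum degree at least $k$.
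\end{theorem}

So the random graph intuition is false for these games, and it errs against Maker. Indeed, let $k\sim\lambda\ln n$. The threshold for minimum degree $k$ in $G(n,p)$ is $p\sim\frac{c\ln n}{n}$, where $c>\lambda$ solves $c=1+\lambda+\lambda\ln(c/\lambda)$ (see \cite{Bol}). This $c$ always exceeds $1+\lambda$. For $\lambda=1$ the predicted threshold bias is about $\frac{n}{3.15\ln n}$, and the true one is $(1+o(1))\frac{n}{2\ln n}$.

Theorem~\ref{t:threshold} comes from a finer statement, which also covers bounded $b$.

\begin{theorem}\label{t:value}
For every $\eps>0$ there is a $C$ such that the following hold for all large $n$ and all $b\ge1$ with $K:=\frac{n}{b+1}-\ln n\ge0$.
\begin{enumerate}
\item[(i)] Maker can build at least $(1-\eps)\frac K2-C\ln\ln n$ edge-disjoint Hamilton cycles. If $b\ge C$, her graph can also be made to have connectivity at least $(1-\eps)K-C\ln\ln n$.
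\item[(ii)] Breaker can keep her minimum degree at most $(1+\eps)K+C\ln\ln n$.
\end{enumerate}
\end{theorem}

Thus, if $n$ is even and $K/\ln\ln n\to\infty$, optimal play gives Maker $(1+o(1))K$ edge-disjoint perfect matchings. If also $K=o(\ln n)$, a random graph with as many edges as Maker's has only $o(K)$ of them.

We turn to speed. Mikala\v{c}ki and Stojakovi\'c~\cite{MS18} showed that Maker can build one perfect matching in $(1+o(1))\frac n2$ turns when $b$ is a small multiple of $\frac n{\ln n}$. Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone \cite{BPM,BHC} showed that she can build a perfect matching or a Hamilton cycle with $o(n)$ wasted turns for biases up to $(1-o(1))\frac{n}{\ln n}$. For packings, speed and threshold can be in conflict.

\begin{theorem}\label{t:speed}
Let $k=k(n)\to\infty$ with $k=o(n)$.
\begin{enumerate}
\item[(i)] Suppose $k/\ln n$ tends to $0$ or to $\infty$. For every fixed $\eps>0$ and $b\le(1-\eps)\frac{n}{k+\ln n}$, Maker can build $\ceil{k/2}$ edge-disjoint Hamilton cycles in $(1+o(1))\frac{kn}2$ turns.
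\item[(ii)] For every $A>1$ there is a $c>0$ such that, if $\frac{\ln n}{A}\le k\le A\ln n$, $b\ge(1-c)\frac{n}{k+\ln n}$ and $n$ is large, then Breaker can keep Maker's minimum degree below $k$ for $(1+c)\frac{kn}{2}$ turns.
\end{enumerate}
\end{theorem}

We do not determine the optimal number of turns in case (ii). Section~\ref{s:sketch} describes the strategies and reduces Theorems~\ref{t:threshold} and~\ref{t:value} to three lemmas. Section~\ref{s:details} proves these lemmas and Theorem~\ref{t:speed}.

We end the introduction with some conventions. We write
\[q=b+1,\qquad D=n/q,\qquad K=D-\ln n.\]
For a vertex set $S$, $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$. A \emph{linear forest} is a vertex-disjoint union of paths. We let Maker skip moves, which cannot help her. As in \cite{Kri11}, we also let her use randomness. This is legitimate, since if she beats every deterministic strategy of Breaker with positive probability (within a given number of turns), then she has a deterministic strategy that always does so.

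\section{A Proof Sketch}\label{s:sketch}

If Maker took one edge in every $q$ at a vertex, she would get degree $D$ there. The box game of Chv\'atal and Erd\H{o}s lets Breaker deprive some vertex of about $\ln n$ of these edges.

\begin{lemma}\label{l:box}
Suppose it is Breaker's turn, and there are at least $b$ vertices each having Maker degree at most $d$ and at most $f$ free incident edges. Then Breaker can ensure that one of them finishes with Maker degree at most $d+\max\{0,f/q-\ln q+5\}$.
\end{lemma}

Maker has to lose no more than this, and neither of the standard strategies achieves that. If she always plays at the most endangered vertex, as in \cite{GS09}, then each of her edges helps one vertex while each of Breaker's can hurt two. This costs a factor of two in the degree. An exponential potential uses both ends of her edges, but it suffers the same large deviations as the random graph.

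We combine the two. Maker follows an exponential potential until the number of vertices in trouble is well below $b$. Such a small set contains too few edges for Breaker to hurt two of its vertices at once for long, so there she can afford to serve the most endangered vertex. To keep the potential under control during these moves, we truncate it and add a quadratic term, which pays for Breaker's edges between two endangered vertices.

This is Stage 1, and it produces a graph $G$ of large minimum degree. Maker randomizes her choices so that $G$ has no dense spots, and she sets aside a random graph $L$. In Stage 2 she splits most of $G$ into linear forests and closes them into Hamilton cycles, using rotations and a few edges of $L$.

Fix $0<\eps\le\frac1{20}$, and define $\alpha$ and $\beta$ by $3\alpha=(\eps^2/15000)^2$ and $\beta=\alpha^2/2$.

\begin{definition}
An $n$-vertex graph is \emph{$\Delta$-sparse} if
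\begin{enumerate}
\item[(S1)] every set $S$ with $|S|\le n/\Delta^3$ spans at most $2|S|$ edges, and
\item[(S2)] every set $S$ with $|S|\le3\alpha n$ spans at most $\eps\Delta|S|/100$ edges.
\end{enumerate}
\end{definition}

\begin{definition}
For a graph $J$ on $V(K_n)$, let $B(J)$ be the set of pairs that are the ends of a Hamilton path of $J$. A \emph{$(\Delta,\eta)$-booster set} for $G$ is a set $B(\Gamma\cup Y)$ of size at least $\beta n^2$, where $\Gamma\subseteq G$ has at most $200n\ln\Delta$ edges and $Y$ is any set of at most $\eta n$ edges of $K_n$.
\end{definition}

\begin{lemma}\label{l:stage2}
Let $\Delta$ be large. Let $G$ be a $\Delta$-sparse graph of minimum degree at least $2t+13$ in which all but $n/\Delta^4$ vertices have degree at least $2t+\eps\Delta$. Suppose $G$ contains $t$ edge-disjoint linear forests with at least $(1-\eta)n$ edges each. Then there is a procedure that makes at most $\eta tn$ successive requests, each naming a $(\Delta,\eta)$-booster set, with the following property. If each request is answered by an edge of the named set that is not in $G$ and is not an earlier answer, then $G$ and the answers together contain $t$ edge-disjoint Hamilton cycles.
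\end{lemma}

\begin{lemma}\label{l:stage1}
There are $\eta,C_1>0$, depending only on $\eps$, such that the following holds for large $n$. Let $m=\floor{(1-5\eps)(K-C_1\ln D)}$ and suppose $m\ge20/\eps$. Then Maker can claim edge-disjoint graphs $G$ and $L$ such that:
\begin{enumerate}
\item[(i)] $G$ is $D$-sparse, has minimum degree at least $m$, and all but $n/D^4$ of its vertices have degree at least $m+\eps D$;
\item[(ii)] $G$ contains $\floor{m/2}$ edge-disjoint linear forests with at least $(1-\eta)n$ edges each;
\item[(iii)] every $(D,\eta)$-booster set for $G$ contains more than $\eta Dn$ edges of $L$, and $L$ has an edge between any two disjoint sets of at least $\alpha n$ vertices.
\end{enumerate}
If $q\ge1/\alpha$, then $G\cup L$ has connectivity at least $(1-\eps)m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:value}]
We have $\ln D\le\ln\ln n+K/\ln n$. Lemma~\ref{l:box}, applied at the start of the game, bounds Maker's minimum degree by $K+\ln D+5$. This gives (ii).

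For (i), note that $m\ge(1-6\eps)K-O(\ln\ln n)$. We may assume $m\ge 20/\eps$, as otherwise the claim is trivial for large $C$. Take $G$ and $L$ from Lemma~\ref{l:stage1}, and apply Lemma~\ref{l:stage2} with $\Delta=D$ and $t=\floor{(m-13)/2}$. There are at most $\eta Dn$ requests, so all of them can be answered from $L$. This proves (i) with $7\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
If $b=\floor{(1-\eps)\frac n{k+\ln n}}$, then $b\to\infty$ and $K\ge(1+\eps)k+\eps\ln n$ for large $n$. By Theorem~\ref{t:value} with $\eps/3$, Maker builds a $k$-connected graph containing $\ceil{k/2}$ edge-disjoint Hamilton cycles. For even $n$, each cycle splits into two perfect matchings. If $b=\ceil{(1+\eps)\frac n{k+\ln n}}$, then $D-\ln q+5<k$, and Breaker keeps the minimum degree below $k$ by Lemma~\ref{l:box}. This defeats all four goals.
\end{proof}

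\section{The Details}\label{s:details}

\subsection{Rescuing vertices}\label{s:rescue}

Both of Maker's strategies, the one for Lemma~\ref{l:stage1} and the one for Theorem~\ref{t:speed}, use the following rule. Its parameters are an integer $m\ge1$ and numbers $\tau\ge0$, $\gamma\ge1$ and $Q\ge q$.

A \emph{round} is a move of Maker followed by Breaker's reply; Breaker's first move precedes round 1. An edge is \emph{available} until it is claimed or until Maker decides to \emph{discard} it. Let $\ell(v)$ be the number of unavailable edges at $v$. Maker adds some of her edges to a graph $G$, and $d(v)$ is the degree of $v$ in $G$. The \emph{danger} of $v$ is
\[x(v)=\ell(v)/Q-\gamma d(v).\]
We call $v$ \emph{needy} if $d(v)<m$, and \emph{urgent} if it is needy and $x(v)\ge\tau$.

A round that starts with an urgent vertex is a \emph{rescue round}. In it Maker selects a needy vertex of maximum danger, claims a uniformly random available edge at that vertex, and adds this edge to $G$. She discards nothing. The other rounds are \emph{ordinary}. We require that at most $Q$ edges become unavailable in each of them.

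The next lemma is a version of the averaging argument of \cite{GS09}. As there and in \cite{BPM,BHC}, the edges inside the averaging set are counted separately.

\begin{lemma}\label{l:rescue}
Let $h\ge 1$ be an integer. Suppose that at the start of each of the rounds $1,\dots,T$, every set of $h$ vertices has mean danger at most $\tau$. Then at the start of round $T$, every needy vertex $v$ satisfies
\[\ell(v)\le Q(\gamma m+\tau+1)+q(1+\ln h)+h.\]
\end{lemma}

\begin{proof}
Put $A_T=\{v\}$ and go back in time. As long as round $j$ is a rescue round and $|A_{j+1}|<h$, put $A_j=A_{j+1}\cup\{v_j\}$, where $v_j$ is the vertex selected in round $j$. Let $s$ be the smallest index for which $A_s$ is defined. Let $f_j$ be the mean danger of $A_j$ at the start of round $j$. The vertices of $A_j$ are needy at that time and at all earlier times.

We have $f_s\le\tau+1$. Indeed, either $|A_s|=h$, or $s=1$, or round $s-1$ was ordinary. In the last case every needy vertex had danger below $\tau$ at the start of that round. No danger grows by more than 1 in one round or in Breaker's first move.

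Let $s\le j<T$, and let $i_j$ be the number of edges inside $A_{j+1}$ that become unavailable in round $j$. This round adds at most $q+i_j$ to the sum of $\ell$ over $A_{j+1}$. If $v_j\in A_{j+1}$, then $A_j=A_{j+1}$ and the new edge of $G$ lowers the total danger of this set by at least $\gamma\ge q/Q$. So
\[f_{j+1}\le f_j+\frac{i_j}{Q|A_{j+1}|}.\]
If $v_j\notin A_{j+1}$, then $v_j$ has the largest danger in $A_j$. So the mean danger of $A_{j+1}$ at the start of round $j$ is at most $f_j$, and
\[f_{j+1}\le f_j+\frac{q+i_j}{Q|A_{j+1}|}.\]
The second case occurs at most once for each value of $|A_{j+1}|$.

List $A_s$ as $u_1,u_2,\dots$ so that every $A_j$ is an initial segment. An edge $u_iu_l$ with $i<l$ is counted in at most one $i_j$, and then $|A_{j+1}|\ge l$. Hence $\sum_j i_j/|A_{j+1}|\le\sum_{l\le h}\frac{l-1}{l}\le h$. Summing the increments gives $x(v)\le\tau+1+(q(1+\ln h)+h)/Q$. Since $d(v)<m$, the lemma follows.
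\end{proof}

\subsection{Sparsity, expansion and linear forests}

The three lemmas in this subsection do not involve the game.

\begin{lemma}\label{l:spread}
Let a random graph $G$ on $n$ vertices be built in finitely many steps, each adding at most one edge. Let $\pi_j(e)$ be the probability, given the past, that $e$ is added in step $j$. Suppose that $\sum_j\pi_j(e)\le p$ always holds for every $e$. Then $\Pr(F\subseteq G)\le p^{|F|}$ for every edge set $F$. If $p\le\frac{100\Delta}{\eps n}$ and $\Delta\to\infty$, then $G$ is $\Delta$-sparse with probability $1-o(1)$.
\end{lemma}

\begin{proof}
After step $j$, put $c_e=p-\sum_{i\le j}\pi_i(e)$, and let $X_j$ be the product of $c_e$ over the edges $e\in F$ not yet in $G$. Write $\pi_e=\pi_{j+1}(e)\le c_e$. With $e$ and $f$ ranging over these edges, the conditional expectation of $X_{j+1}$ is at most
\[\prod_f(c_f-\pi_f)+\sum_e\pi_e\prod_{f\ne e}(c_f-\pi_f)\le\prod_fc_f=X_j.\]
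So $(X_j)$ is a nonnegative supermartingale. It starts at $p^{|F|}$ and ends at 1 if $F\subseteq G$. This proves the first claim.

It follows that some set of $s$ vertices spans at least $j$ edges with probability at most $(en/s)^s(es^2p/(2j))^j$. For $s\le n/\Delta^3$ and $j=2s$, this is at most $(O(1/\Delta))^s$. For $s\le3\alpha n$ and $j=\ceil{\eps\Delta s/100}$, we have $es^2p/(2j)\le 5000e\,s/(\eps^2n)\le(s/n)^{1/2}$, so the bound is at most $(e(s/n)^{\eps\Delta/200-1})^s$. Both bounds sum to $o(1)$ over $s\ge1$.
\end{proof}

\begin{lemma}\label{l:expand}
Let $\Delta$ be large. Let $H$ be a $\Delta$-sparse graph of minimum degree at least $13$ in which all but $n/\Delta^4$ vertices have degree at least $\eps\Delta$. Then $H$ has a spanning subgraph $H'$ with at most $150n\ln\Delta$ edges such that $|N_{H'}(S)|\ge2|S|$ whenever $|S|\le\alpha n$.
\end{lemma}

\begin{proof}
Each vertex contributes to $H'$ thirteen arbitrary incident edges, and $\ceil{100\ln\Delta}$ incident edges chosen uniformly and independently. If a set $S$ of size $s\le\alpha n$ does not expand as required, then $S\cup N_{H'}(S)$ lies in a set $T$ of size $3s$. This set spans at least $13s/2>2|T|$ edges, so $3s>n/\Delta^3$ by (S1).

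Fix $S\subseteq T$ of such sizes. At most $s/2$ vertices of $S$ have degree below $\eps\Delta$. By (S2), at most $12s/100$ vertices of $S$ have $\eps\Delta/2$ or more neighbours in $T$. So at least $s/4$ vertices of $S$ send half of their edges out of $T$. The probability that all their random edges stay in $T$ is at most $2^{-25s\ln\Delta}\le\Delta^{-17s}$. There are at most $\binom n{3s}2^{3s}\le(2e\Delta^3)^{3s}\le\Delta^{10s}$ pairs $(S,T)$. Since $\sum_{s\ge1}\Delta^{-7s}<1$, a suitable $H'$ exists.
\end{proof}

We use Alon's theorem on linear arboricity \cite{Alon88}: for every $\sigma>0$ and all large $\Delta$, the edges of any graph of maximum degree at most $\Delta$ can be partitioned into at most $(1+\sigma)\Delta/2$ linear forests.

\begin{lemma}\label{l:forests}
Let $0<\eta<1$, let $\sigma=\eta^2/17$, and let $\Delta$ be large in terms of $\eta$. Suppose $G$ has $n$ vertices and at most $(1+\sigma)\Delta n/2$ edges, and all but $\sigma n$ vertices have degree at least $(1-\sigma)\Delta$. Then $G$ contains at least $(1-\eta)\Delta/2$ edge-disjoint linear forests with at least $(1-\eta)n$ edges each.
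\end{lemma}

\begin{proof}
Let $\Delta'=\ceil{(1-\sigma)\Delta}\le\Delta$. Then $\sum_v\min\{d(v),\Delta'\}\ge(1-2\sigma)\Delta n$, so $\sum_v\max\{d(v)-\Delta',0\}\le3\sigma\Delta n$. Deleting at most $3\sigma\Delta n$ edges leaves a graph of maximum degree at most $\Delta$ with at least $(1-8\sigma)\Delta n/2$ edges. Partition it using Alon's theorem. There are at least $(1-8\sigma)\Delta/2$ forests $F$, and the sum of $n-|E(F)|$ over them is at most $9\sigma\Delta n/2$. At most $9\sigma\Delta/(2\eta)$ of them have fewer than $(1-\eta)n$ edges, and $8\sigma+9\sigma/\eta\le\eta$.
\end{proof}

\subsection{The strategy for Stage 1}

Define the constants
\[\xi=\beta/200,\qquad\eta=\eps\beta\xi/20,\qquad\theta=\eta^2/200,\qquad C_1=15/\theta,\]
and put
\[r=\ceil{\eps q},\qquad Q=b+r,\qquad\gamma=\frac{1+10\theta}{1-\eps},\qquad W=D^5,\qquad\tau=\frac{\ln W}{\theta}.\]
Then $q\le Q\le(1+\eps)q$, $Q\gamma\le(1+3\eps)q$ and $m=\floor{(1-5\eps)(K-3\tau)}$. Since $m>0$, we have $D\ge\ln n$. In particular $D\to\infty$ and $\tau=o(D)$.

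Let $w(z)=\min\{e^{\theta z},W\}$ and $\varphi(z)=\int_{-\infty}^zw(y)\,dy$. The function $\varphi$ is convex and increasing, with $\varphi(\tau)=W/\theta$ and $w\le\theta\varphi$. Also $w(z+y)\le e^{\theta y}w(z)$ for $y\ge0$. The \emph{weight} of a vertex $v$ is $w_v=w(x(v))$, and the weight of an edge $uv$ is $w_u+w_v$. With $R$ denoting the number of rescue rounds so far, our potential is
\[\Psi=\sum_v\varphi(x(v))+\frac{2}{WQ}\sum_{uv\text{ available}}w_uw_v+\theta WR.\]

Before play, Maker secretly prepares $\ceil{\binom n2/Q}$ independent \emph{tickets}. Each is blank with probability $1-\eps$, and otherwise shows a uniformly random edge of $K_n$. At the start of each round she does the following.

\begin{enumerate}
\item \textbf{If $\Psi>20n/\theta$,} she concedes. \textbf{Otherwise, if fewer than $r$ edges are available,} Stage 1 ends.
\item \textbf{Otherwise, if there is an urgent vertex,} she plays a rescue round.
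\item \textbf{Otherwise} the round is ordinary, and she reads her next ticket.
\begin{enumerate}
\item If it is blank, she considers the $r$ heaviest available edges. She claims a uniformly random one, adds it to $G$, and discards the others.
\item If it shows an available edge, she claims this edge and adds it to $L$. If it shows an unavailable edge, the ticket is \emph{wasted} and she skips her move.
\end{enumerate}
After Breaker's reply she discards arbitrary edges until exactly $Q$ edges have become unavailable in this round, or no available edge remains.
\end{enumerate}

The last instruction ensures that the tickets do not run out. Giving up edges in order to make Maker's graph random-like is in the spirit of Ferber, Krivelevich and Naves~\cite{FKN15}.

\subsection{Proof of Lemma~\ref{l:stage1}}

Fix a deterministic strategy for Breaker. We first check that rescue rounds can be carried out.

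\begin{lemma}\label{l:room}
At the start of any round in which Maker does not concede, each needy vertex has at least $\eps mq+q$ available edges.
\end{lemma}

\begin{proof}
So far we have always had $\sum_v\varphi(x(v))\le20n/\theta$. If $z$ is the mean danger of some $q$ vertices, convexity gives $\varphi(z)\le20D/\theta<\varphi(\tau)$. So Lemma~\ref{l:rescue} applies with $h=q$. As $\tau$ is large, it shows that a needy vertex $v$ has
\[\ell(v)\le q\bigl((1+3\eps)m+2\tau+\ln n\bigr).\]
On the other hand $n=q(K+\ln n)\ge q((1+5\eps)m+3\tau+\ln n)$. Subtracting gives $n-1-\ell(v)\ge\eps mq+q$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{l:potential}
Maker concedes with probability at most $\frac1{10}$.
\end{lemma}

\begin{proof}
At the start of round 1 all dangers are at most 1, so $\Psi\le e^\theta n/\theta+e^{2\theta}nD/W\le2n/\theta$. By the maximal inequality, it is enough to show that $\Psi$ is a supermartingale until Maker stops. Consider a round that she plays. All weights below are evaluated at its start, when $\sum_vw_v\le\theta\Psi\le20n$.

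Let $E$ be the set of edges that become unavailable in the round, so $|E|\le Q$. Let $y_v\le1$ be the degree of $v$ in $E$ divided by $Q$, and put
\[Z=\sum_vy_vw_v=\frac1Q\sum_{uv\in E}(w_u+w_v).\]
Let $g$ be the weight of the edge added to $G$, with $g=0$ if there is none.

We first lower the dangers of the ends of that edge by $\gamma$, and then raise each $x(v)$ by $y_v$. This shows that the first sum in $\Psi$ changes by at most $e^\theta Z-\gamma e^{-\theta\gamma}g$. Since $\gamma\le2$, we have $\gamma e^{-\theta\gamma}\ge\frac{1+3\theta}{1-\eps}$.

In the second sum, the terms with $uv\in E$ disappear. Every other term is multiplied by at most $e^{\theta(y_u+y_v)}\le1+2\theta(y_u+y_v)$. So this sum changes by at most
\[2\theta Z\sum_vw_v-\sum_{uv\in E}w_uw_v.\]
Now $\frac{2}{WQ}\cdot2\theta\sum_vw_v\le80\theta D/W\le\theta/2$. Hence the first two terms of $\Psi$ together change by at most
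\begin{equation}\label{e:drift}
(1+2\theta)Z-\frac2{WQ}\sum_{uv\in E}w_uw_v-\frac{1+3\theta}{1-\eps}\,g.
\end{equation}

Suppose the round is ordinary, and let $\mu$ be the mean weight of the $r$ heaviest available edges. Since $Q\ge r$, any $Q$ or fewer available edges have total weight at most $Q\mu$. So $Z\le\mu$, whatever Breaker does. The expectation of $g$ is $(1-\eps)\mu$. Thus the expectation of \eqref{e:drift} is at most 0.

Suppose it is a rescue round. The selected vertex has weight $W$, so $g\ge W$. Every edge satisfies $w_u+w_v-w_uw_v/W\le W$, because $(W-w_u)(W-w_v)\ge0$. So \eqref{e:drift} is at most
\[\frac{1+2\theta}{Q}\sum_{uv\in E}\Bigl(w_u+w_v-\frac{w_uw_v}{W}\Bigr)-(1+3\theta)W\le-\theta W.\]
This cancels the increase in the third term of $\Psi$.
\end{proof}

As long as Maker has not conceded, $R\le20n/(\theta^2W)\le n$. We now verify the conclusions of Lemma~\ref{l:stage1}, starting with the degrees.

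\medskip\noindent\textbf{Degrees.}
Suppose Stage 1 ends without Maker conceding. Fewer than $r\le q$ edges are then available, so by Lemma~\ref{l:room} no vertex is needy. That is, $G$ has minimum degree at least $m$.

Put $D'=(1-\eps)n/Q\ge(1-2\eps)D$. At most $20n/W\le n/D^4$ vertices have $x(v)>\tau$. Every other vertex has $\ell(v)\ge n-r$, and hence
\begin{equation}\label{e:degree}
d(v)\ge\frac{n/Q-1-\tau}{\gamma}\ge(1-11\theta)D'\ge(1-3\eps)D\ge m+\eps D.
\end{equation}

\medskip\noindent\textbf{Sparsity.}
Condition on all the tickets. An edge is considered in Case 3(a) at most once, and is then chosen with probability $1/r$. Each vertex is selected in at most $m$ rescue rounds. By Lemma~\ref{l:room}, a given edge at that vertex is chosen with probability at most $1/(\eps mq)$ in each of them. So Lemma~\ref{l:spread} applies with $p=\frac3{\eps q}=\frac{3D}{\eps n}$. It shows that $G$ is $D$-sparse with probability $1-o(1)$, which completes (i). It also shows that, for every edge set $\Gamma$,
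\begin{equation}\label{e:spread}
\Pr(\Gamma\subseteq G\mid\text{the tickets})\le p^{|\Gamma|}.
\end{equation}

\medskip\noindent\textbf{Linear forests.}
With probability $1-o(1)$ at most $(1+\theta)D'n/2$ tickets are blank. Then $G$ has at most $(1+\theta)D'n/2+R\le(1+2\theta)D'n/2$ edges. By \eqref{e:degree} and the inequality $11\theta\le\eta^2/17$, Lemma~\ref{l:forests} applies with $\Delta=D'$. It provides at least $(1-\eta)D'/2\ge m/2$ forests, which proves (ii).

\medskip\noindent\textbf{The graph $L$.}
Let $M=\ceil{\xi Dn}$. Until the $M$th ticket has been read, at most $(M+n+1)Q\le2\xi n^2$ edges are unavailable. So the first $M$ tickets are all read unless Maker concedes, and each is wasted with probability at most $5\xi\eps$. By Markov's inequality, with probability at least $\frac{19}{20}$ no more than $\eps\beta M/2$ of them are wasted. The unwasted nonblank tickets show distinct edges of $L$.

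Call a set $B$ of at least $\beta n^2$ pairs \emph{unlucky} if fewer than $\eps\beta M$ of the first $M$ tickets show a pair in $B$. For fixed $B$ the expected number of such tickets is at least $2\eps\beta M$. So $B$ is unlucky with probability at most $e^{-\eps\beta M/4}$, by Chernoff's bound.

As in Lee and Sudakov~\cite{LS12}, we take a union bound only over those sparse graphs that occur in $G$. Let $J=\floor{200n\ln D}$. The number of choices for $Y$ is at most $n^{2\eta n}\le e^{2\eta Dn}$. Also
\[\sum_{|\Gamma|\le J}p^{|\Gamma|}\le\sum_{j\le J}\frac{(n^2p)^j}{j!}\le\Bigl(\frac{en^2p}{J}\Bigr)^J=e^{O(n\ln^2D)}.\]
Whether $B(\Gamma\cup Y)$ is unlucky depends only on $\Gamma$, $Y$ and the tickets. So by \eqref{e:spread}, the probability that $G$ has an unlucky $(D,\eta)$-booster set is at most
\[\exp\bigl(O(n\ln^2D)+2\eta Dn-\eps\beta\xi Dn/4\bigr)=o(1).\]
There are at most $4^n$ pairs of disjoint vertex sets. So with probability $1-o(1)$, the set of pairs between two disjoint sets of size at least $\alpha n$ is never unlucky either. Each of the sets in (iii) therefore contains at least $\eps\beta M/2>\eta Dn$ edges of $L$.

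The total probability of failure is at most $\frac1{10}+\frac1{20}+o(1)<1$. Hence Maker can achieve (i)--(iii).

\medskip\noindent\textbf{Connectivity.}
Let $q\ge1/\alpha$, so $m\le D\le\alpha n$. Suppose that deleting a set $X$ of fewer than $(1-\eps)m$ vertices disconnects $G\cup L$, and let $S$ be a smallest component of what remains. By (iii), $|S|<\alpha n$. Lemma~\ref{l:expand}, applied to $G$, gives $2|S|\le|X|<m$. The minimum degree gives $|S|>\eps m$. So $S\cup X$ has at most $2m$ vertices and spans more than $\eps m^2/2$ edges of $G$.

If $D\le n^{1/5}$, then (S1) bounds this number of edges by $4m$, contradicting $m\ge20/\eps$. If $D>n^{1/5}$, then $m\ge D/2$, and (S2) bounds it by $\eps m^2/25$. This is again a contradiction, and Lemma~\ref{l:stage1} is proved.\qed

\subsection{Proof of Lemma~\ref{l:stage2}}

We need P\'osa's lemma \cite{Pos76} in the following form. If $P$ is a Hamilton path of a graph $J$ and $u$ is an end of $P$, then there is a nonempty set $S$ with $|N_J(S)|<2|S|$ such that $J$ has a Hamilton path from $u$ to each vertex of $S$.

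Suppose $J$ has a Hamilton path and $|N_J(S)|\ge2|S|$ whenever $|S|\le\alpha n$. Then the set $S$ in P\'osa's lemma has more than $\alpha n$ vertices. Applying the lemma again from each vertex of $S$, we get
\begin{equation}\label{e:posa}
|B(J)|\ge\alpha^2n^2/2=\beta n^2.
\end{equation}

Let $F_1,\dots,F_t$ be the given forests. We turn them into Hamilton cycles one at a time, a scheme also used for random graphs (see \cite{KS12}). Suppose we have edge-disjoint Hamilton cycles $C_1,\dots,C_{i-1}$, made of edges of $G$ and answers, that avoid the edges of $F_i,\dots,F_t$. Let $H$ be obtained from $G$ by deleting the edges of $C_1,\dots,C_{i-1}$ and of $F_{i+1},\dots,F_t$. Then $F_i\subseteq H$, and each vertex has lost at most $2t$ edges. So Lemma~\ref{l:expand} applies to $H$. Let $H'$ be the subgraph it provides.

Extend $F_i$ to a Hamilton cycle $C$ of $K_n$. At most $\eta n$ edges of $C$ lie outside $H$. Call an edge of $C$ \emph{missing} if it is not in $H$ and is not an answer received since we started work on $F_i$.

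While $C$ has a missing edge $e$, let $P=C-e$. Put $\Gamma=H'\cup(P\cap H)$ and $Y=E(P)\setminus E(H)$. By \eqref{e:posa}, the set $B(\Gamma\cup Y)=B(H'\cup P)$ is a $(\Delta,\eta)$-booster set, and we request it. On receiving the answer $uv$, we replace $C$ by the union of $uv$ and a Hamilton path of $H'\cup P$ from $u$ to $v$. The number of missing edges goes down, and the number of edges outside $H$ does not go up.

After at most $\eta n$ requests no edge is missing, and we set $C_i=C$. Its edges are edges of $H$ or new answers. So it avoids the edges of the earlier cycles and of the later forests, as required.\qed

\subsection{Proof of Lemma~\ref{l:box}}

This is the clique and box strategy of \cite{CE78}. Suppose it is Breaker's turn, a vertex has $f'$ free edges, and he plays there from now on. Then Maker gets at most $f'/q$ of these edges. This proves the lemma for $b<8$, so assume $b\ge8$ and let $y=\floor{b/4}\ge q/9$. Call one of the given vertices \emph{clean} if Maker has claimed no further edge at it.

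Breaker first builds a set $X$ of $y$ clean vertices spanning no free edge. In each turn he adds two clean vertices to $X$ and claims all free edges inside $X$, of which there are at most $2y-1\le b$. Maker's reply touches at most one vertex of $X$, which he removes. After at most $y$ turns he has $y$ such vertices. Each turn uses or spoils at most four of the given vertices, so he does not run out.

Next, for $j=y,y-1,\dots,2$, he claims $\floor{b/j}$ free edges at each of the $j$ vertices of $X$, or all of them at a vertex that has fewer. After Maker's reply he removes the vertex of $X$ that she touched, or an arbitrary one if she touched none. The last vertex is clean. Either it has no free edge left, or Breaker has claimed at least
\[\sum_{j=2}^y\floor{b/j}\ge b(\ln y-1)-y\ge q(\ln q-5)\]
of its free edges. He now plays at this vertex, and the lemma follows.\qed

\subsection{Proof of Theorem~\ref{t:speed}}

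\noindent\textbf{Part (i).}
A player can always pretend that the bias is less favourable than it is. So we may assume that $\eps\le\frac1{20}$ and $b=\floor{(1-\eps)\frac n{k+\ln n}}$. Since we may take $\eps$ arbitrarily small, it suffices to win in $(1+O(\eps))\frac{kn}2$ turns. If $k/\ln n\to\infty$, then Maker wins by Theorem~\ref{t:threshold}, and the whole board is used up after $\ceil{\binom n2/q}=(1+O(\eps))\frac{kn}2$ turns.

Now let $k=o(\ln n)$. Maker uses the rule of Section~\ref{s:rescue} with
\[m=\ceil{(1+2\eps)k},\qquad Q=q,\qquad\gamma=1,\qquad\tau=\eps D/4,\]
and she never discards. In each of the first $\ceil{mn/2}$ ordinary rounds she draws a uniformly random edge of $K_n$. If it is free she claims it and adds it to $G$, and otherwise she skips. In each later ordinary round she claims a uniformly random free edge at some needy vertex and adds it to $G$. Stage 1 ends when no vertex is needy.

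There are at most $2mn$ rounds, so only $o(n^2)$ edges are claimed. Hence any $h=\floor{\eps n/4}$ vertices have mean danger $o(D)$. By Lemma~\ref{l:rescue}, a needy vertex always has $\ell(v)\le(1-\eps/2+o(1))n$, and so has at least $\eps n/3$ free edges. The strategy can therefore be carried out. Moreover, Lemma~\ref{l:spread} applies with
\[p=\frac{\ceil{mn/2}}{\binom n2}+\frac{2m}{\eps n/3}\le\frac{100k}{\eps n}.\]
So $G$ is $k$-sparse with probability $1-o(1)$.

We now count the rounds. A vertex selected in a rescue round has $\ell(v)\ge\eps n/4$. There are $o(n)$ such vertices, and hence $o(mn)$ rescue rounds. The expected number of skips is also $o(mn)$. If all the draws are made, the number of them that contain a given vertex has mean at least $m$ and variance at most $m+1$. So after the draws, $\sum_v\max\{m-d(v),0\}$ has expectation at most $n\sqrt{m+1}+o(mn)=o(mn)$. Each later round reduces this sum. Thus, with probability $1-o(1)$, Stage 1 lasts at most $(1+o(1))\frac{mn}2$ rounds.

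Let $t=\ceil{k/2}$. By Lemma~\ref{l:forests} with $\Delta=m$ and $\eta=\eps$, the graph $G$ contains $(1-\eps)m/2\ge t$ edge-disjoint linear forests with at least $(1-\eps)n$ edges each. Its minimum degree is at least $m\ge2t+\eps k\ge2t+13$. Maker now runs the procedure of Lemma~\ref{l:stage2} with $\Delta=k$. A booster set has at least $\beta n^2$ edges, and only $o(n^2)$ edges are ever claimed. So she can answer each of the at most $\eps tn$ requests by claiming a free edge. She finishes within $(1+3\eps+o(1))\frac{kn}2$ turns.

\medskip\noindent\textbf{Part (ii).}
Put $u=\frac1{6(A+1)}$ and $c=u^2/20$. We may assume $b=\ceil{(1-c)\frac n{k+\ln n}}$. Then
\[D-k-\ln n=(c+o(1))D\qquad\text{and}\qquad2uD\le k\le(1-2u)D.\]
Split the vertices into a set $U$ of size $\floor{un}$ and its complement $S$. Since $kq\le(1-2u)n$, there is a regular graph on $S$ of degree $kq$ or $kq+1$. Breaker first claims edges of this graph until none is free. This takes $T\le(1+o(1))k|S|/2$ turns of each player. Afterwards every vertex of $S$ has at most $n-kq$ free edges.

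Suppose that at this point at least $b$ vertices of $S$ have Maker degree at most $k-2cD$. By Lemma~\ref{l:box}, Breaker can ensure that one of them finishes with Maker degree at most
\[k-2cD+\max\{0,D-k-\ln q+5\}=k-(c-o(1))D<k.\]
So he wins outright.

Otherwise, Maker's degrees on $S$ sum to at least $(|S|-b)(k-2cD)\ge k|S|-3cDn$. Her degrees sum to at most $2T$ in total. It follows that $T\ge k|S|/2-2cDn$, and that her degrees on $U$ sum to at most $4cDn$.

Breaker now claims edges inside $U$ for as long as he can. Maker gets at most $|U|^2/(2q)\le u^2Dn/2$ further edges inside $U$, and each of her other edges has at most one end in $U$. So she needs at least $k|U|-4cDn-u^2Dn/2$ more turns to reach degree $k$ at every vertex of $U$. Since $k\ge2uD$, her total number of turns is at least
\[\frac{kn}2+\frac{k|U|}2-\frac{u^2Dn}2-6cDn\ \ge\ \frac{kn}2+\Bigl(\frac{u^2}2-6c-o(1)\Bigr)Dn\ >\ (1+c)\frac{kn}2.\]
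This completes the proof.\qed

\end{document}
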